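\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Unitarization With Two Queries Per State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Cook's unitarization problem. The input is $k$ black box circuits, each of which prepares one of $k$ orthonormal states but is otherwise arbitrary. The goal is a circuit that sends the first $k$ computational basis states to these states, fixes everything orthogonal to both sets, and cleans its ancillas on every input, all up to error $\epsilon$. Cook's circuit has size $\poly(k^k(1/\epsilon)^{\min\{k,\ln(1/\epsilon)\}})$, and is found by first running experiments on the black boxes.

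We give a circuit of size $O(k^2)$, for every $\epsilon$, that calls each black box once and its inverse once. It is found in time $\poly(k/\epsilon)$, and neither call can be dropped. A second circuit has size $O(k^2\ln(1/\epsilon))$ and is found in time $\poly(k,\ln(1/\epsilon))$. We also compute an $\epsilon$ approximate basis for any $k$ states in time $\poly(k/\epsilon)$. Each basis state is prepared with $O(1/\epsilon)$ calls per black box, which is optimal.

More precisely, suppose the experiments may use $T$ queries, where $T$ is at least a constant times $k^4$. We prove that the optimal number of queries in the unitarization circuit is $\Theta\big(k(1+\ln(1/\epsilon)/\ln T)\big)$. In particular, no finite $T$ gives an exact solution.
\end{abstract}

\section{Introduction}

A circuit that prepares a quantum state makes a promise about one input only. On other inputs it may do anything, and it may leave its workspace entangled with its output. Such garbage destroys interference, which makes the circuit hard to use inside a larger computation.

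Cook \cite{Coo21} asked whether $k$ such circuits can be assembled into one clean unitary that has their states as its first $k$ columns and touches nothing it does not have to. He called this \emph{unitarization}. His algorithm runs in time $\poly(n)$ for $k=O(\ln n/\ln\ln n)$ states and error $2^{-O(\sqrt{\ln n})}$. He left open whether the cost can be polynomial in $k$, whether it can be polynomial in $1/\epsilon$ for growing $k$, and whether there is an exact solution, perhaps with a constant number of queries per oracle.

We answer these questions. Polynomial time suffices for polynomially many states and exponentially small error. Two queries per oracle suffice for every positive error. An exact solution is impossible, and we determine up to a constant factor the query cost of approaching one.

\subsection{Result Overview}

We use the gate set of \cite{Coo21}, recalled in Section~\ref{Notation}, in which sizes hide a factor for the number of qubits. Unless we say otherwise, $\epsilon,\delta,\gamma\in(0,1/2]$.

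\begin{definition}[Unitarization \cite{Coo21}]
The input to the $k,\epsilon$ unitarization problem is a list of oracles $(V_j)_{j\in[k]}$ preparing orthonormal $n$ qubit states $(\ket{\psi_j})_{j\in[k]}$. An $n$ qubit unitary $U$ is \emph{valid} if
\begin{enumerate}
\item $U\ket{j-1}=\ket{\psi_j}$ for every $j\in[k]$, and
\item $U$ fixes every state orthogonal to $\ket{0},\dots,\ket{k-1},\ket{\psi_1},\dots,\ket{\psi_k}$.
\end{enumerate}
An oracle circuit is \emph{correct} if it $\epsilon$-approximates some valid $U$.
\end{definition}

As in \cite{Coo21}, an algorithm first queries the oracles and measures. We call this \emph{preprocessing}. It then prints a circuit without measurements. Preprocessing is paid for once, while the circuit is paid for at every use.

Cook's main theorem bounds both costs by $\poly(k^k(1/\epsilon)^{\min\{k,\ln(1/\epsilon)\}})$. Ours gives a circuit whose size does not depend on $\epsilon$.

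\begin{restatable}[Two Query Unitarization]{theorem}{TwoQuery}
\label{thm:two}
The $k,\epsilon$ unitarization problem has a correct circuit of size $O(k^2)$ that calls each $V_j$ once and each $V_j^{-1}$ once. It can be found with probability $1-\gamma$ using $O(k^{3.5}\epsilon^{-1}\ln(k/\gamma))$ preprocessing queries, in time polynomial in this number. If the overlaps $\ip{l-1}{\psi_j}$ for $l,j\in[k]$ are given exactly, the circuit is exact.
\end{restatable}

Preprocessing can be traded for queries in the circuit.

\begin{restatable}[High Precision Unitarization]{theorem}{HighPrecision}
\label{thm:high}
For any $\delta$, the $k,\epsilon$ unitarization problem has a correct circuit of size $O(k^2q)$ that calls each oracle
\[q=O\left(1+\frac{\ln(1/\epsilon)}{\ln(1/\delta)}\right)\]
times. It can be found with probability $1-\gamma$ using $O(k^{3.5}\delta^{-1}\ln(k/\gamma))$ preprocessing queries, in time polynomial in this number and $\ln(1/\epsilon)$.
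\end{restatable}

Taking $\delta=1/2$ and $\gamma=\epsilon$ gives the following.

\begin{corollary}[Unitarization In Polynomial Time]
For $k=\poly(n)$ and $\epsilon=2^{-\poly(n)}$, a correct circuit can be found with probability $1-\epsilon$ in time $\poly(n)$.
\end{corollary}

The number of queries in both circuits is optimal.

\begin{restatable}[Two Queries Are Needed]{theorem}{TwoNeeded}
\label{thm:twolower}
Let $n$ be large enough and $k,T,q\le 2^{n/10}$. There is a distribution on inputs for which any algorithm with $T$ preprocessing queries has probability at most $2^{-n}$ of printing a correct circuit that makes at most $q$ queries and omits one of $V_1,V_1^{-1},\dots,V_k,V_k^{-1}$.
\end{restatable}

\begin{restatable}[Precision Lower Bound]{theorem}{PrecisionLower}
\label{thm:lower}
Let $2^n\ge k+2$ and $T\ge1$. Suppose an algorithm with $T$ preprocessing queries prints a correct circuit with probability at least $2/3$ on every input. Then there is an input on which, for each $j\in[k]$, with probability at least $1/2$ the circuit calls $V_j^{\pm1}$ at least
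\[\frac{\ln(1/\epsilon)}{48\ln(5000T)}-1\]
times. For $\epsilon=0$ no such algorithm exists.
\end{restatable}

Let $\mathsf{Q}(k,\epsilon,T)$ be the least bound on the total number of queries in the printed circuit that can be achieved, for every $n$, with $T$ preprocessing queries and success probability $2/3$.

\begin{restatable}[Query Complexity Of Unitarization]{corollary}{Tight}
\label{cor:tight}
There is a constant $c_0$ such that for all $T\ge c_0k^4$,
\[\mathsf{Q}(k,\epsilon,T)=\Theta\left(k\left(1+\frac{\ln(1/\epsilon)}{\ln T}\right)\right),\]
and $\mathsf{Q}(k,\epsilon,T)=2k$ for all $T\ge c_0k^4/\epsilon$.
\end{restatable}

Cook derived his solution from an approximate basis theorem, which has the same exponential cost. We do not need an approximate basis, but we can make that theorem polynomial too.

\begin{restatable}[Approximate Basis]{theorem}{Basis}
\label{thm:basis}
Let $(V_j)_{j\in[k]}$ prepare arbitrary states $(\ket{\psi_j})_{j\in[k]}$. In time $\poly(k/\epsilon)\ln(1/\gamma)$ we can print at most $k$ circuits, each of size $O(k/\epsilon)$ with $O(1/\epsilon)$ calls per oracle, such that with probability $1-\gamma$:
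\begin{enumerate}
\item The circuits approximately prepare the members of an orthonormal set $Y$ in the span of the $\ket{\psi_j}$, with errors summing to at most $\epsilon$.
\item Every $\ket{\psi_j}$ is at distance less than $\epsilon$ from the span of $Y$.
\end{enumerate}
\end{restatable}

Theorem~\ref{thm:basislower} shows that $\Omega(1/\epsilon)$ calls are needed here, even for $k=2$.

\subsection{Why Not Use Standard Reflections?}

The textbook way to complete $k$ columns to a unitary is with $k$ Householder reflections. The $j$th reflection is defined from $\ket{\psi_j}$ \emph{after} all earlier reflections have acted on it. If we implement this literally, each circuit contains all the earlier ones at least twice, and the size is exponential in $k$.

We could instead treat all the vectors $\ket{j-1}-\ket{\psi_j}$ as one block and use quantum linear algebra. The cost then depends on how close these vectors are to being linearly dependent, and they can be arbitrarily close. No fixed circuit avoids this difficulty. Our proof of Theorem~\ref{thm:lower} shows that a circuit chosen without looking at the oracles has error above $1/8$ on some input, even for $k=1$.

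Finally, we could look for a faster approximate basis. But its circuits need $\Omega(1/\epsilon)$ queries, so this route gives neither Theorem~\ref{thm:two} nor Theorem~\ref{thm:high}.

\subsection{Notation}
\label{Notation}

Write $[k]=\{1,\dots,k\}$. From here on we usually drop kets. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. The \emph{polar part} of a matrix $B$ with independent columns is the isometry $B(B^\dagger B)^{-1/2}$. Its distance from $B$ is the largest $|\sigma-1|$ over singular values $\sigma$ of $B$.

A gate is a single qubit unitary, a swap of two computational basis states, an oracle, or an inverse oracle. Any gate may be controlled on some qubits holding a given basis state. Size is the number of gates. We treat classical arithmetic as exact, and charge $\poly(k)$ time for standard factorizations of $k\times k$ matrices.

We identify the $n$ qubit space $\cH$ with the subspace in which all ancillas are $0$. An oracle $V$ \emph{prepares} $\psi\in\cH$ if $V\ket0=\psi$. It need not preserve $\cH$. A circuit $C$ \emph{$\epsilon$-approximates} a unitary $U$ on $\cH$ if $\|Cx-Ux\|\le\epsilon$ for all unit $x\in\cH$. It \emph{$\epsilon$-approximately prepares} $\psi$ if it is within $\epsilon$ of a unitary that prepares $\psi$. We set
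\[e_j=\ket{j-1},\qquad E=\spn(e_1,\dots,e_k),\qquad Z=E+\spn(\psi_1,\dots,\psi_k).\]

Our circuits use the oracles' workspace and two more ancilla qubits, called \emph{flags}. Let $f$ be the basis state in which the first flag is $1$ and every other qubit is $0$. It is orthogonal to $\cH$. A unitary \emph{acts only on} a subspace if it fixes the orthogonal complement of that subspace in the full space, ancillas included.

\subsection{Proof Idea}

Theorem~\ref{thm:two} rests on two observations. The first is that the reflections need not be nested. The QR factorization of the overlap matrix gives an orthonormal basis $u_1,\dots,u_k$ of $E$ with $u_l\perp\psi_j$ whenever $l>j$, and with $\ip{u_j}{\psi_j}\ge0$. The reflection along $u_j+\psi_j$ sends $u_j$ to $-\psi_j$. It fixes every earlier $\psi_l$ and every later $u_l$. So the product of these reflections does the job, and each factor involves only one oracle.

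The second is that each factor costs only two queries. It is easy to reflect along any combination of $\psi_j$ and $f$. One such combination differs from the normalized $u_j+\psi_j$ by a rotation of the known plane $\spn(u_j,f)$, and that rotation costs no queries.

With estimated overlaps the circuit is slightly wrong. We can modify it so that its only fault is some amplitude leaking out of $\cH$. Leakage is visible in the ancillas, so fixed point amplitude amplification cubes it while tripling the cost. This gives Theorem~\ref{thm:high}.

For Theorem~\ref{thm:lower}, preprocessing cannot distinguish inputs at distance much less than $1/T$. So a single circuit must be correct on a noticeable part of a small neighborhood. Its error is measured by a polynomial of low degree. If that polynomial is tiny there, it is small everywhere, and a winding number rules this out.

\subsection{Previous Work}

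The closest work is \cite{Coo21}, and we know of no later bound for unitarization. Estimating overlaps first and building them into the circuit is Cook's approach. He also gives a $\poly(k/\epsilon)$ algorithm for the easier problem in which orthogonal states may be disturbed. Swapping a prepared state with a known state outside $\cH$ is standard \cite{Kli13,Kre21}.

Householder reflections \cite{Hou58} have been used to compile isometries from classical descriptions \cite{Kli13,MIC21}. Their block versions are well studied in numerical analysis \cite{SP88,SB95}. The freedom to rotate $E$ first, by a unitary read off a factorization of the top $k\times k$ block, comes from that literature; see He and Shao \cite{HS26}. We expect that such formulas, together with singular value transformation \cite{GSLW19,QR21}, would also give some polynomial bound. Our contributions are the two query circuit, the optimal tradeoff with preprocessing, and the lower bounds.

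The recursion in Section~\ref{sec:garbage} is Grover's $\pi/3$ search \cite{Gro05}, whose oblivious form is given by Guerreschi \cite{Gue19}. We prove the operator version that we need.

There are quantum Gram--Schmidt procedures for amplitude encoded vectors \cite{ZHLT21,LL24}. Our basis is instead L\"owdin's canonical one \cite{Low70}. The usual linear combination of unitaries \cite{CW12} prepares a unit vector $\sum_j c_j\psi_j$ with $O(\|c\|_1)$ calls per oracle. Recent refinements handle constituents of unequal cost \cite{ADSZZ26,Low26}. Our Lemma~\ref{lem:comb} uses knowledge of the Gram matrix to make only $O(1+\|c\|_2)$ calls per oracle, which saves up to a factor of $\sqrt k$.

Gavorov\'a, Seidel and Touati \cite{GST20} used topology to rule out other tasks with unitary oracles. We need a different obstruction, and we need it to survive preprocessing. For that we use the hybrid argument \cite{BBBV97}, the polynomial method \cite{BBCMW01}, and a Remez inequality. Our other lower bounds use a dimension count in the style of \cite{FGGS99}.

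\subsection{Paper Layout}

Section~\ref{sec:tools} collects three basic tools. Section~\ref{sec:reflect} proves Theorem~\ref{thm:two}, Section~\ref{sec:garbage} proves Theorem~\ref{thm:high}, and Section~\ref{sec:basis} proves Theorem~\ref{thm:basis}. Section~\ref{sec:lower} proves the lower bounds and Corollary~\ref{cor:tight}.

\section{Estimating Overlaps and Rotating Planes}
\label{sec:tools}

All of our preprocessing consists of estimating inner products.

\begin{lemma}[Overlap Estimation]
\label{lem:est}
Given circuits preparing $\phi$ and $\psi$, and $\eta\in(0,1)$, we can estimate $\ip{\phi}{\psi}$ within $\eta$ with probability $1-\gamma$ using $O(\eta^{-1}\ln(1/\gamma))$ calls.
\end{lemma}
\begin{proof}
Hadamard tests accept with probabilities $(1+\mathrm{Re}\ip\phi\psi)/2$ and $(1+\mathrm{Im}\ip\phi\psi)/2$. Amplitude estimation \cite[Theorem 12]{BHMT02} finds an acceptance probability within $O(1/m)$ using $O(m)$ calls, with probability at least $8/\pi^2$. Take $m=O(1/\eta)$ and the median of $O(\ln(1/\gamma))$ runs.
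\end{proof}

Our circuits use the oracles only through the next lemma.

\begin{lemma}[Plane Rotation]
\label{lem:plane}
Let $V$ prepare $\psi$, and let $f'$ be a computational basis state with a flag set. A given unitary acting only on $\spn(\psi,f')$ can be applied exactly with one call to $V$, one call to $V^{-1}$, and $O(1)$ other gates.
\end{lemma}
\begin{proof}
Conjugating by the swap of $f$ and $f'$, we may assume $f'=f$. A gate on the first flag, controlled on all other qubits being $0$, acts only on $\spn(\ket0,f)$. Let $\hat V$ be $V$ controlled on the first flag being $0$. Then $\hat V\ket0=\psi$ and $\hat Vf=f$, so conjugating the gate by $\hat V$ gives the desired unitary.
\end{proof}

Similarly, a unitary acting only on two computational basis states has size $O(1)$. By the decomposition into two level unitaries \cite[Section 4.5.1]{NC00}, a known unit vector $u\in E$ can be prepared with $O(k)$ gates, and a known unitary acting only on $E$ has size $O(k^2)$. So a known unitary acting only on $\spn(u,f)$ has size $O(k)$ and needs no queries.

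The last tool turns nearly correct columns into exactly correct ones.

\begin{lemma}[Rounding]
\label{lem:round}
Let $X,Y:\C^m\to\cK$ be isometries into a finite dimensional space, with $\|X-Y\|\le\eta$. Then some unitary $N$ on $\cK$ has $NX=Y$ and $\|N-I\|\le3\eta$.
\end{lemma}
\begin{proof}
If $\eta\ge2/3$, any unitary with $NX=Y$ works. Otherwise let $B=YX^\dagger+(I-YY^\dagger)(I-XX^\dagger)$. Then
\[B-I=(Y-X)X^\dagger-Y(Y-X)^\dagger(I-XX^\dagger).\]
The two terms act on orthogonal parts of the input, so $\|B-I\|\le\sqrt2\eta<1$. The polar part $N$ of $B$ is therefore within $2\sqrt2\eta$ of $I$. Since $BX=Y$ and $B^\dagger BX=X$, we have $NX=Y$.
\end{proof}

\section{How To Reflect With Two Queries}
\label{sec:reflect}

We first build one reflection. The number $c$ below is our estimate of $\ip u\psi$.

\begin{lemma}[Two Query Reflection]
\label{lem:reflect}
Let $u\in E$ be a known unit vector, let $V$ prepare $\psi$, and let $c\ge0$ be given. Put $d=|\ip u\psi-c|$. There is a circuit $H$ of size $O(k)$, calling $V$ once and $V^{-1}$ once, such that
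\begin{enumerate}
\item $H$ acts only on $\spn(u,\psi,f)$.
\item $\|Hu+\psi\|\le3d$ and $\|Hf-f\|\le2d$.
\item For every $x\perp f$, $\|Hx-x\|\le3(|\ip ux|+|\ip\psi x|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=\ip u\psi$, $s=\sqrt{1+2c}$ and $\alpha=1/\sqrt{2+2c}\le1/\sqrt2$. Then $v=\alpha(\psi+sf)$ is a unit vector. Since $c^2+s^2=(1+c)^2$, there is a rotation $K$ acting only on $\spn(u,f)$ with
\[Ku=\frac{cu-sf}{1+c},\qquad Kf=\frac{su+cf}{1+c}.\]
It satisfies $K(cu+sf)=(1+c)u$. Define
\[H=K(I-2vv^\dagger)K^{-1}=I-2ww^\dagger,\qquad w=Kv.\]
The middle factor acts only on $\spn(\psi,f)$. So Lemma~\ref{lem:plane} gives the size and query bounds, and item 1 is clear.

To find $w$, write $\psi+sf=(\psi-au)+(a-c)u+(cu+sf)$. The first term is fixed by $K$, so
\[w=\alpha(\psi+u+r),\qquad r=(a-c)(Ku-u)=-\frac{a-c}{1+c}(u+sf).\]
Here $\|r\|=2\alpha d\le\sqrt2d$. Using $2\alpha^2(1+c)=1$,
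\[2\ip wu=2\alpha\left(\bar a+1-\frac{\bar a-c}{1+c}\right)=\frac1\alpha+\xi,\qquad \xi=\frac{2\alpha c(\bar a-c)}{1+c}.\]
Thus $Hu=-\psi-r-\xi w$. As $|\xi|\le\sqrt2d$, we get $\|Hu+\psi\|\le3d$. Also $\|Hf-f\|=2\alpha|\ip rf|\le4\alpha^2d\le2d$. This proves item 2.

In our expression for $w$, the coefficient of $\psi$ is $\alpha$. The coefficient of $u$ is $\alpha(1+2c-a)/(1+c)$, which has modulus at most $2\alpha$. So for $x\perp f$,
\[\|Hx-x\|=2|\ip wx|\le2\alpha|\ip\psi x|+4\alpha|\ip ux|,\]
which gives item 3.
\end{proof}

\subsection{Proving Unitarization}

The overlap matrix may be singular, so its QR factorization can be unstable. This does not matter, because we only ever factor the estimate.

\TwoQuery*
\begin{proof}
Let $A_{lj}=\ip{e_l}{\psi_j}$, and let $\tilde A$ be any estimate of this $k\times k$ matrix. Factor $\tilde A=QR$, with $Q$ unitary and $R$ upper triangular with nonnegative diagonal. Put $u_j=\sum_lQ_{lj}e_l$ and $D=Q^\dagger(A-\tilde A)$. Then $\ip{u_l}{\psi_j}=R_{lj}+D_{lj}$. In particular,
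\[\ip{u_l}{\psi_j}=D_{lj}\quad\text{for }l>j.\]

Let $H_j$ be the circuit of Lemma~\ref{lem:reflect} for $u_j$, $\psi_j$ and $c=R_{jj}$. Let $H_0$ act only on $E$, with $H_0e_j=-u_j$. Our circuit is
\[C=H_k\cdots H_1H_0.\]
It has size $O(k^2)$, calls each $V_j$ and each $V_j^{-1}$ once, and acts only on $\cK=Z\oplus\C f$.

The $u_j$ are orthonormal, and so are the $\psi_j$. So the triangle inequality and Lemma~\ref{lem:reflect} give
\begin{align*}
\|Ce_j-\psi_j\|&\le\sum_{1\le l<j}\|H_lu_j-u_j\|+\|H_ju_j+\psi_j\|+\sum_{l>j}\|H_l\psi_j-\psi_j\|\\
&\le3\Big(\sum_{l<j}|D_{jl}|+|D_{jj}|+\sum_{l>j}|D_{lj}|\Big).
\end{align*}
The last line has $k$ terms, and each entry of $D$ appears for at most two values of $j$. By Cauchy--Schwarz, $\sum_j\|Ce_j-\psi_j\|^2\le18k\|D\|_F^2$. Likewise $\|Cf-f\|\le2\sum_j|D_{jj}|\le2\sqrt k\|D\|_F$.

Hence the isometries with columns $(Ce_1,\dots,Ce_k,Cf)$ and $(\psi_1,\dots,\psi_k,f)$ are within $\sqrt{22k}\|D\|_F$ of each other. Let $N$ be the unitary on $\cK$ from Lemma~\ref{lem:round}. Then $NC$ fixes $f$, so it preserves $Z$, and it sends each $e_j$ to $\psi_j$. Extending its action on $Z$ by the identity gives a valid $U$, and $C$ approximates $U$ within
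\[\|N-I\|\le15\sqrt k\,\|A-\tilde A\|_F.\]

This is $0$ if $\tilde A=A$. Otherwise, use Lemma~\ref{lem:est} to estimate each of the $k^2$ entries within $\epsilon/(15k^{3/2})$, each with failure probability $\gamma/k^2$.
\end{proof}

\section{How To Remove the Remaining Garbage}
\label{sec:garbage}

Let $\Pi$ be the projector onto $\cH$. The \emph{leakage} of a circuit $W$ is $\ell(W)=\|(I-\Pi)W\Pi\|$. Let $\omega=\ee^{\ii\pi/3}$ and $P=I+(\omega-1)\Pi$. This is a phase controlled on the ancillas, so it has size $O(1)$.

\begin{lemma}[Leakage Reduction]
\label{lem:leak}
Let $W'=\omega^{-2}WPW^{-1}PW$. Then $\ell(W')=\ell(W)^3$. If $x$ and $Wx$ both lie in $\cH$, then $W'x=Wx$.
\end{lemma}
\begin{proof}
Let $M=\Pi W\Pi$ and $L=(I-\Pi)W\Pi$, so that $M^\dagger L=0$ and $M^\dagger M+L^\dagger L=\Pi$. We have $PW\Pi=\omega M+L$ and $WPW^{-1}=I+(\omega-1)(M+L)(M+L)^\dagger$. Therefore
\[\omega^2W'\Pi=\omega M+L+(\omega-1)(M+L)\big(\omega\Pi+(1-\omega)L^\dagger L\big).\]
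Since $\omega-1=\omega^2$ and $\omega^3=-1$, this simplifies to
\[W'\Pi=M-\omega^2(M+L)L^\dagger L.\]
So $(I-\Pi)W'\Pi=-\omega^2LL^\dagger L$, which has norm $\|L\|^3$. If $x\in\cH$ and $Lx=0$, then $W'x=Mx=Wx$.
\end{proof}

The lemma cannot see errors inside $\cH$. So we first make the circuit exactly right on every vector whose image is prescribed.

\HighPrecision*
\begin{proof}
Run Theorem~\ref{thm:two} with error $\delta$, and suppose it succeeds. This gives a circuit $C$ that acts only on $Z\oplus\C f$ and $\delta$-approximates a valid $U$.

Let $f_j$ be $e_j$ with the second flag set. Let $S_0$ swap $e_j$ with $f_j$ for every $j$, and let $S$ swap $\psi_j$ with $f_j$ for every $j$. Both fix everything orthogonal to the vectors they swap. The $k$ planes of $S$ are mutually orthogonal, so by Lemma~\ref{lem:plane} it costs two calls per oracle. Define $W_0=SCS_0$. Since $Cf_j=f_j$,
\begin{equation}
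\label{eq:exact}
W_0e_j=\psi_j\text{ for all }j,\qquad W_0x=x\text{ for all }x\in\cH\text{ with }x\perp Z.
\end{equation}
If $x\in\cH$ is orthogonal to $E$, then $S_0x=x$. Also $Ux$ is orthogonal to every $\psi_j$, so $SUx=Ux$. Hence $\|W_0x-Ux\|=\|Cx-Ux\|\le\delta\|x\|$. As $W_0$ agrees with $U$ on $E$, we get $\ell(W_0)\le\delta$.

Apply Lemma~\ref{lem:leak} $r$ times to get $W_r$. It still satisfies \eqref{eq:exact}, and its leakage is $\ell\le\delta^{3^r}$. It has size $O(3^rk^2)$ and makes $4\cdot3^r$ calls per oracle.

View $M=\Pi W_r\Pi$ as an operator on $\cH$. Its singular values lie in $[\sqrt{1-\ell^2},1]$, so its polar part $U'$ is within $\ell^2$ of $M$. Thus $W_r$ approximates $U'$ within $\ell+\ell^2\le2\ell$. Each input $x$ in \eqref{eq:exact} has no leakage, so $M^\dagger Mx=x$ and $U'x=W_rx$. Hence $U'$ is valid. Take the least $r\ge0$ with $3^r\ge\ln(2/\epsilon)/\ln(1/\delta)$.
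\end{proof}

\section{An Approximate Basis in Polynomial Time}
\label{sec:basis}

In this section the $\psi_j$ need not be orthogonal. Let $\Psi$ be the matrix with columns $\psi_j$, and let $G=\Psi^\dagger\Psi$. Write $\mathbf 1_j$ for the standard basis of $\C^k$.

We build a combination $\Psi c$ by moving amplitude out of $f$ and onto one $\psi_j$ at a time. This is possible as long as the partial combination has norm at most $1$. A good order lets us take large steps.

\begin{lemma}[Linear Combination]
\label{lem:comb}
Suppose we are given a positive semidefinite $\tilde G$ with unit diagonal and $\|G-\tilde G\|\le\eta$, and a vector $c\in\C^k$ with $c^\dagger\tilde Gc=1$. Let $m=\lceil4+2\|c\|\rceil$. In time $\poly(km)$ we can print a circuit $C$ of size $O(km)$, with $6m$ calls per oracle, such that for every unit $y\in\cH$,
\[\|C\ket0-y\|\le5\rho,\qquad\text{where }\rho=km\eta\|c\|+\|\Psi c-y\|.\]
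\end{lemma}
\begin{proof}
Let $\nu(z)=\sqrt{z^\dagger\tilde Gz}$. We order the vectors $c_j\mathbf 1_j$ by the classical greedy rule for rearranging a sum. Start with $s=-c$. The unused vectors always sum to $-s$, so one of them has $\mathrm{Re}(s^\dagger\tilde Gc_j\mathbf 1_j)\le0$. Add it to $s$ and repeat. This raises $\nu(s)^2$ by at most $|c_j|^2$, so $\nu(s)^2\le1+\|c\|^2$ throughout. Hence every prefix sum $s+c$ has $\nu(s+c)\le2+\|c\|\le m/2$.

Starting from $z_0=0$, make $m$ passes through this order, adding $c_j\mathbf 1_j/(2m)$ at each step. This gives a path $z_0,\dots,z_{km}=c/2$ with $\nu(z_t)\le3/4$ and $\|z_t\|\le\|c\|/2$. Put
\[\beta_t=\sqrt{1-\nu(z_t)^2},\qquad x_t=\Psi z_t+\beta_tf.\]

Consider a step $z_{t+1}=z_t+\tau\mathbf 1_j$, and let $\zeta=(\tilde Gz_t)_j$. Since $\tilde G_{jj}=1$,
\[\nu(z_{t+1})^2-\nu(z_t)^2=|\zeta+\tau|^2-|\zeta|^2.\]
So $\zeta\psi_j+\beta_tf$ and $(\zeta+\tau)\psi_j+\beta_{t+1}f$ have the same norm. Let $B_t$ act only on $\spn(\psi_j,f)$ and send the first to the second. These two vectors differ from $x_t$ and $x_{t+1}$ by the same vector $o=\Psi z_t-\zeta\psi_j$. Therefore
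\[\|B_tx_t-x_{t+1}\|=\|B_to-o\|\le2|\ip{\psi_j}o|=2|((G-\tilde G)z_t)_j|\le\eta\|c\|.\]
Let $B$ be the product of the $B_t$. By Lemma~\ref{lem:plane} it makes $2m$ calls per oracle. Since $x_0=f$, the vector $Bf$ is within $\rho$ of $x=\frac12y+\frac{\sqrt3}2f$.

We finish with one round of amplitude amplification. Let $J=2ff^\dagger-I$. Then $\ip x{Jx}=1/2$, so $(2xx^\dagger-I)Jx=x-Jx=y$. The operator $BJB^{-1}$ is within $4\rho$ of $2xx^\dagger-I$. So let $C$ flip the first flag and then apply $BJB^{-1}JB$.
\end{proof}

\Basis*
\begin{proof}
Let $\eta=\epsilon^3/(330k^2)$ and $\eta_0=\eta/(2k)$. By Lemma~\ref{lem:est}, with probability $1-\gamma$ we get a Hermitian $G'$ with unit diagonal and $\|G'-G\|\le\eta_0$. Then $\tilde G=(G'+\eta_0I)/(1+\eta_0)$ is positive semidefinite with unit diagonal, and $\|\tilde G-G\|\le\eta_0(1+\|I-G\|)\le\eta$.

Take an orthonormal eigenbasis of $\tilde G$, and keep the eigenvectors $v_a$ whose eigenvalues satisfy $\lambda_a\ge\epsilon^2/4$. Let $c^{(a)}=v_a/\sqrt{\lambda_a}$, so $\|c^{(a)}\|\le2/\epsilon$. The matrix $\tilde Y$ with columns $\Psi c^{(a)}$ satisfies $\|\tilde Y^\dagger\tilde Y-I\|\le4\eta/\epsilon^2<1$. Let $Y=(y_a)$ be the columns of its polar part. They are orthonormal, they span the range of $\tilde Y$, and $\|\Psi c^{(a)}-y_a\|\le4\eta/\epsilon^2$.

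Let $z$ be the projection of $\mathbf 1_j$ onto the discarded eigenvectors. Then $\psi_j-\Psi z$ lies in the span of $Y$, and $\|\Psi z\|^2\le\epsilon^2/4+\eta<\epsilon^2$. This proves item 2.

Apply Lemma~\ref{lem:comb} to each $c^{(a)}$. Here $m\le9/\epsilon$ and $\rho\le22k\eta/\epsilon^2$, so the output is within $\epsilon/(3k)$ of $y_a$. By Lemma~\ref{lem:round}, the circuit is within $\epsilon/k$ of a unitary preparing $y_a$. This proves item 1.
\end{proof}

\section{Why Fewer Queries Cannot Work}
\label{sec:lower}

In this section a preprocessing query may choose its oracle and its direction in superposition. This only helps the algorithm, and it lets us defer all measurements to the end. Printed circuits may use any number of ancillas and of gates that are not queries.

We will use the following oracles, which have one workspace qubit. Let $X$ flip that qubit, let $b=X\ket0$, and for a unit vector $\psi\in\cH$ define
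\[V[\psi]=\big(I-(\psi-b)(\psi-b)^\dagger\big)X.\]
This is a unitary that prepares $\psi$. Since $\|\psi-b\|=\sqrt2$,
\begin{equation}
\label{eq:lip}
\|V[\psi]-V[\psi']\|\le3\|\psi-\psi'\|.
\end{equation}

\subsection{The Cost of Precision}

We need a weak form of the Remez inequality. Its proof is in the appendix.

\begin{restatable}[Extrapolation]{lemma}{Remez}
\label{lem:remez}
Let $p$ be a trigonometric polynomial in three angles, of degree at most $m\ge1$ in each. If $|p|\le\eta$ on at least a $\mu>0$ fraction of the torus, then $|p|\le\eta(22/\mu)^{6m}$ everywhere.
\end{restatable}

\PrecisionLower*
\begin{proof}
The hard input is $V_l=V[e_l]$ for all $l$. Call it the base input. Fix $j$, and let $q$ be the least integer such that, on the base input, the printed circuit calls $V_j^{\pm1}$ at most $q$ times with probability at least $1/2$. Then it makes at least $q$ such calls with probability at least $1/2$. So it is enough to bound $q$ from below.

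Let $g_1=\ket k$ and $g_2=\ket{k+1}$. For angles $x=(\theta,s,\phi)$, define
\[\psi_x=\ee^{\ii\theta}\cos s\;e_j+\sin s\,(\cos\phi\;g_1+\sin\phi\;g_2),\qquad h_x=-\sin\phi\;g_1+\cos\phi\;g_2.\]
Input $x$ is the base input with $V_j$ replaced by $V[\psi_x]$. Its states are orthonormal.

\begin{description}
\item[One circuit is correct on many inputs.]
Let $\mathcal B$ be the set of $x$ with $|\theta|,|s|\le1/(72T)$. For $x\in\mathcal B$ we have $\|\psi_x-e_j\|\le|\theta|+|s|$. By \eqref{eq:lip}, each query is then within $1/(12T)$ of a query to the base input. So the two distributions on printed circuits are within $1/12$ in total variation.

Thus, for each $x\in\mathcal B$, a circuit printed on the base input is correct for input $x$ with probability at least $7/12$. With probability at least $1/12$ it is correct for $x$ and also calls $V_j^{\pm1}$ at most $q$ times. By averaging, some fixed circuit $C$ with at most $q$ such calls is correct on at least $1/12$ of $\mathcal B$. As a fraction of the torus, this is at least
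\[\tfrac1{12}(72\pi T)^{-2}\ge\mu:=10^{-6}T^{-2}.\]

\item[Its error is a polynomial.]
Let $M_x$ be the $3\times3$ submatrix of $C$ on input $x$ with rows and columns $e_j,g_1,g_2$. Define
\[p(x)=\|M_x^\dagger M_x-I\|_F^2+\|M_xe_j-\psi_x\|^2+\|M_xh_x-h_x\|^2.\]
The entries of $V[\psi_x]^{\pm1}$ have degree at most $2$ in each angle. So those of $M_x$ have degree at most $2q$, and $p$ has degree at most $m=8q+2$.

A valid $U$ for input $x$ fixes every computational basis state other than $e_j,g_1,g_2$, so it preserves the span of these three. It sends $e_j$ to $\psi_x$, and it fixes $h_x$ because $h_x\perp Z$. If $C$ is correct, $M_x$ is a contraction within $\epsilon$ of this restriction of $U$. Then $p(x)\le3(2\epsilon)^2+2\epsilon^2=14\epsilon^2$.

\item[The polynomial is large somewhere.]
Suppose $p<1/4$ everywhere. Then every $M_x$ is invertible. So the loops $\theta\mapsto\det M_{(\theta,s,0)}$ avoid $0$, and by continuity they have the same winding number for all $s$.

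The matrix $M_x$ depends on $x$ only through $\psi_x$. At $s=\pi/2$, $\psi_x$ does not depend on $\theta$, so the winding number is $0$.

At $s=0$, $\psi_x=\ee^{\ii\theta}e_j$ does not depend on $\phi$. Using $p<1/4$ at both $\phi=0$ and $\phi=\pi/2$, every column of $M_{(\theta,0,0)}-\mathrm{diag}(\ee^{\ii\theta},1,1)$ has norm below $1/2$. This difference therefore has operator norm below $1$, so the segment between the two matrices consists of invertible matrices. Hence the winding number equals that of $\ee^{\ii\theta}$, which is $1$. This is a contradiction, so $\max p\ge1/4$.
\end{description}

Lemma~\ref{lem:remez} now gives
\[\tfrac14\le14\epsilon^2(22/\mu)^{6m}\le14\epsilon^2(5000T)^{12(8q+2)}.\]
This is impossible for $\epsilon=0$. Otherwise it gives $\epsilon\ge(5000T)^{-48(q+1)}$, which is the claimed bound.
\end{proof}

The last two steps also show that a single circuit that is correct on all inputs has $14\epsilon^2\ge1/4$, and so $\epsilon>1/8$.

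\subsection{The Cost of Unknown States}

The remaining bounds use states that are too large to learn. Let $W$ be a Haar random $L\times L$ unitary.

\begin{lemma}[Preprocessing Learns Little]
\label{lem:count}
Suppose the entries of the oracles and their inverses are polynomials of degree at most $2$ in the entries of $W$ and $\overline W$. Suppose each possible output is good for at most a $\beta$ fraction of all $W$. Then an algorithm with $T$ queries gives a good output with probability at most $(2L^2+1)^{2T}\beta$.
\end{lemma}
\begin{proof}
The state before the final measurement is a vector valued polynomial of degree at most $2T$ in $2L^2$ variables. So it lies in a fixed subspace of dimension at most $(2L^2+1)^{2T}$. Let $\Lambda_o$ be the measurement operator for output $o$, compressed to this subspace. For every $W$, the probability of $o$ is at most $\mathrm{tr}\,\Lambda_o$. So the probability of a good output is at most $\beta\sum_o\mathrm{tr}\,\Lambda_o$, and the sum equals the dimension.
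\end{proof}

We also use concentration of measure \cite[Corollary 17]{MM13}. If a real function $F$ is $\lambda$-Lipschitz in the Frobenius norm, then for $t>0$,
\begin{equation}
\label{eq:conc}
\Pr[F(W)\ge\mathbb EF+t]\le\exp\left(-\frac{Lt^2}{12\lambda^2}\right).
\end{equation}

\TwoNeeded*
\begin{proof}
Let $L=\lfloor2^n/k\rfloor-1$, and choose $k$ disjoint blocks of $L$ computational basis states outside $E$. The oracle $V_j$ swaps $\ket0$ with the first state of block $j$, and then applies an independent Haar random unitary $W_j$ to that block. The states $\psi_j$ are orthonormal and orthogonal to $E$. A valid $U$ preserves $Z$ and maps $E$ onto their span, so it maps each $\psi_j$ into $E$.

Fix $j$, fix $W_l$ for all $l\ne j$, and write $W=W_j$. Consider a fixed circuit $C$ with at most $q$ queries.
\begin{itemize}
\item Suppose $C$ omits $V_j$. Then $F_0=\ip{\psi_j}{Ce_j}$ is a polynomial in $\overline W$ alone, with no constant term. If $C$ is correct, then $|F_0|\ge1/2$.
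\item Suppose $C$ omits $V_j^{-1}$. Then for $l\in[k]$, $F_l=\ip{e_l}{C\psi_j}$ is a polynomial in $W$ alone, with no constant term. If $C$ is correct, then $|F_l|\ge1/(2\sqrt k)$ for some $l$.
\end{itemize}
In each case these polynomials have mean $0$, since $\ee^{\ii\theta}W$ is distributed as $W$. They are also $(q+1)$-Lipschitz. Apply \eqref{eq:conc} to $\pm\mathrm{Re}\,F_l$ and $\pm\mathrm{Im}\,F_l$ with $t=1/\sqrt{8k}$. The fraction of $W$ for which $C$ is correct is at most
\[\beta=4k\exp\left(-\frac{L}{96k(q+1)^2}\right)=\exp(-\Omega(2^{0.6n})).\]
The factor in Lemma~\ref{lem:count} is only $\exp(O(n2^{0.1n}))$. Average over the other $W_l$ and sum over $j$.
\end{proof}

\begin{theorem}[Approximate Basis Lower Bound]
\label{thm:basislower}
Let $k=2$, $\epsilon\le1/4$, and $n$ be large enough. Suppose an algorithm with at most $2^{n/10}$ preprocessing queries achieves both items of Theorem~\ref{thm:basis} with probability $2/3$ on every input. Then it sometimes prints a circuit with more than $1/(24\epsilon)$ queries.
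\end{theorem}
\begin{proof}
Let $g$ be the first column of a Haar random unitary on the orthogonal complement of $e_1$ in $\cH$. Put $t=2\arcsin\epsilon$, $\psi_1=e_1$, $\psi_2=\cos t\,e_1+\sin t\,g$, and $V_j=V[\psi_j]$. No line makes an angle less than $t/2$ with both states. So $Y$ spans their plane, and some $y\in Y$ has $|\ip gy|\ge1/\sqrt2$.

Suppose the circuit $C$ for $y$ makes at most $1/(24\epsilon)$ queries. We have $\|\psi_2-e_1\|=2\epsilon$. By \eqref{eq:lip}, $C\ket0$ is within $1/4$ of the state $x_C$ that $C$ produces when both oracles are $V[e_1]$. So $|\ip g{x_C}|\ge1/\sqrt2-1/2>1/5$. For a fixed $C$, the vector $x_C$ does not depend on $g$, and by \eqref{eq:conc} this event has probability $\exp(-\Omega(2^n))$. By Lemma~\ref{lem:count}, an algorithm that prints only such circuits succeeds with probability $o(1)$.
\end{proof}

\subsection{Proving the Tradeoff}

\Tight*
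\begin{proof}
With $\gamma=1/3$, Theorem~\ref{thm:high} uses $O(k^{15/4}/\delta)$ preprocessing queries. Take $\delta=T^{-1/16}$. For large enough $c_0$ we have $\delta\le1/2$, and the preprocessing uses at most $T$ queries. This gives the upper bound. If $T\ge c_0k^4/\epsilon$, then Theorem~\ref{thm:two} applies and $\mathsf Q\le2k$.

Theorem~\ref{thm:twolower}, with $q=2k-1$ and large $n$, gives $\mathsf Q\ge2k$. Summing Theorem~\ref{thm:lower} over $j$ bounds the expected number of queries on one input, and gives
\[\mathsf Q\ge\frac k2\left(\frac{\ln(1/\epsilon)}{48\ln(5000T)}-1\right).\]
Together these give the lower bound.
\end{proof}

\section{Future Work}

Our tradeoff is tight only once the preprocessing exceeds a fixed polynomial in $k$. We did not try to optimize that polynomial. How little preprocessing allows a constant number of queries per oracle, at constant error?

Our circuit makes the fewest possible queries, but it has $O(k^2)$ other gates, because it stores a whole basis of $E$. Can a circuit with $O(k)$ queries have nearly linear size?

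For an approximate basis, our circuits make $O(k^2/\epsilon)$ queries in total. The dependence on $\epsilon$ is optimal, but we do not know the right dependence on $k$.

\begin{thebibliography}{99}
\bibitem{Coo21} J. Cook. Unitarization through approximate basis. arXiv:2104.00785, 2021.
\bibitem{Kli13} V. Kliuchnikov. Synthesis of unitaries with Clifford+T circuits. arXiv:1306.3200, 2013.
\bibitem{Kre21} W. Kretschmer. The quantum supremacy Tsirelson inequality. \emph{Quantum} 5, 560, 2021.
\bibitem{Hou58} A. S. Householder. Unitary triangularization of a nonsymmetric matrix. \emph{J. ACM} 5, 1958.
\bibitem{MIC21} E. Malvetti, R. Iten, R. Colbeck. Quantum circuits for sparse isometries. arXiv:2006.00016, 2020.
\bibitem{SP88} R. Schreiber, B. Parlett. Block reflectors: theory and computation. \emph{SIAM J. Numer. Anal.} 25, 1988.
\bibitem{SB95} X. Sun, C. Bischof. A basis-kernel representation of orthogonal matrices. \emph{SIAM J. Matrix Anal. Appl.} 16, 1995.
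\bibitem{HS26} Z.-A. He, M. Shao. On two-stage Householder orthogonalization. arXiv:2602.14449, 2026.
\bibitem{GSLW19} A. Gily\'en, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. \emph{STOC}, 2019. arXiv:1806.01838.
\bibitem{QR21} Y. Quek, P. Rebentrost. Fast algorithm for quantum polar decomposition, pretty-good measurements, and the Procrustes problem. arXiv:2106.07634, 2021.
\bibitem{Gro05} L. K. Grover. Fixed-point quantum search. \emph{Phys. Rev. Lett.} 95, 150501, 2005.
\bibitem{Gue19} G. G. Guerreschi. Repeat-until-success circuits with fixed-point oblivious amplitude amplification. arXiv:1808.02900, 2018.
\bibitem{ZHLT21} K. Zhang, M.-H. Hsieh, L. Liu, D. Tao. Quantum Gram-Schmidt processes and their application to efficient state readout for quantum algorithms. \emph{Phys. Rev. Research} 3, 043095, 2021.
\bibitem{LL24} Z.-M. Li, Y.-x. Liu. Quantum algorithm for vector set orthogonal normalization and matrix QR decomposition with polynomial speedup. arXiv:2412.19090.
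\bibitem{Low70} P.-O. L\"owdin. On the nonorthogonality problem. \emph{Adv. Quantum Chem.} 5, 1970.
\bibitem{CW12} A. M. Childs, N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.} 12, 2012.
\bibitem{ADSZZ26} D. An, D. Dong, C. Shao, Y. Zhang, C. Zhao. Transducer-based linear combination of unitaries: theory and applications. arXiv:2609.40073, 2026.
\bibitem{Low26} G. H. Low. Multivariate quantum signal processing. arXiv:2610.01125, 2026.
\bibitem{GST20} Z. Gavorov\'a, M. Seidel, Y. Touati. Topological obstructions to quantum computation with unitary oracles. arXiv:2011.10031, 2020.
\bibitem{BBBV97} C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{BBCMW01} R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48, 2001.
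\bibitem{FGGS99} E. Farhi, J. Goldstone, S. Gutmann, M. Sipser. Bound on the number of functions that can be distinguished with $k$ quantum queries. \emph{Phys. Rev. A} 60, 1999.
\bibitem{BHMT02} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305, 2002.
\bibitem{NC00} M. A. Nielsen, I. L. Chuang. \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.
\bibitem{MM13} E. Meckes, M. Meckes. Spectral measures of powers of random matrices. \emph{Electron. Commun. Probab.} 18, 2013.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:remez}}

\Remez*
\begin{proof}
First suppose $p$ has one variable. The set where $|p|\le\eta$ is closed, and its intersection with some closed half circle has length at least $\pi\mu$. Taking quantiles of this intersection gives points $t_0<\dots<t_{2m}$ in it, with consecutive gaps at least $\pi\mu/(2m)$. The points $z_j=\ee^{\ii t_j}$ then satisfy
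\[|z_j-z_l|\ge\frac2\pi|t_j-t_l|\ge\frac{\mu|j-l|}m.\]
Now $\ee^{\ii mt}p(t)$ is a polynomial of degree at most $2m$ in $z=\ee^{\ii t}$. Lagrange interpolation at the $z_j$ gives
\[|p(t)|\le\eta\sum_{j=0}^{2m}\frac{(2m/\mu)^{2m}}{j!\,(2m-j)!}=\eta\,\frac{(4m/\mu)^{2m}}{(2m)!}\le\eta\left(\frac{2\ee}\mu\right)^{2m}.\]

Now take three variables. For at least a $\mu/2$ fraction of pairs $(x_2,x_3)$, the bound $|p|\le\eta$ holds for at least a $\mu/2$ fraction of $x_1$. For these pairs, the one variable case gives $|p|\le\eta(4\ee/\mu)^{2m}$ for every $x_1$.

Fix any $x_1$ and repeat the argument in $x_2$. For at least a $\mu/4$ fraction of $x_3$, it extends the bound to every $x_2$, at the cost of a factor $(8\ee/\mu)^{2m}$. One more such factor extends it to every $x_3$. The total factor is at most $(8\ee/\mu)^{6m}$, and $8\ee<22$.
\end{proof}

\end{document}
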